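\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\OPT}{\mathit{OPT}}

\begin{document}

\title{The Exact Inefficiency of Non-Price Equilibria\\ in Large Markets of Discrete Goods}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider $m$ indivisible items sold by simultaneous first-price auctions to $n$ bidders with arbitrary monotone valuations. Hassidim, Kaplan, Mansour and Nisan placed the price of anarchy of mixed Nash equilibria between $\Omega(\sqrt m)$ and $O(m)$. We close this gap. The price of anarchy is at least $m$, already for two identical single-minded bidders and under every tie-breaking rule. When ties are broken item by item, it is exactly $m$ for two bidders, and exactly $m$ for any number of bidders once $m$ exceeds an absolute constant. We also show that it is $m+O(\sqrt m)$ for Bayesian equilibria with independent priors, $2m-\frac23+o(1)$ for correlated and coarse correlated equilibria, and $\Theta(m\sqrt n)$ for Bayesian equilibria with arbitrary priors.
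\end{abstract}

\section{Introduction}

\subsection{Motivation}
When goods are indivisible and buyers see complementarities among them, market-clearing prices may not exist. Hassidim, Kaplan, Mansour and Nisan \cite{HKMN11} proposed to study such a market through the mixed equilibria of a bidding game, and proved an ``approximate first welfare theorem'' for it. Their theorem bounds the price of anarchy (PoA) by $2$ for XOS valuations, by $O(\log m)$ for subadditive valuations, and by $O(m)$ in general.

The first two cases are now understood. The right answers are $e/(e-1)$ and $2$, with upper bounds in \cite{ST13,FFGL13} and matching examples in \cite{CKST16}. But how much is lost in the general case, the one with complementarities? The example of \cite{HKMN11} loses a factor of only $\Omega(\sqrt m)$, and the remaining gap is recorded again in \cite[Table 1]{CKST16}. This paper determines the loss.

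\subsection{Our Model}
We use the game of \cite{HKMN11}. Every bidder submits one bid per item, and each item is sold to a highest bidder at his bid. Valuations are monotone and otherwise unrestricted. Some of our upper bounds assume that the tie-breaking rule is \emph{item-wise}, meaning that a tie on one item is resolved without looking at the bids on other items. This is also the assumption of \cite{HKMN12}, and it covers fixed priorities and fair lotteries.

\subsection{Mixed Nash Equilibria}

\noindent{\bf Example -- Two Complements Bidders:} Each of two bidders has value $1$ for the set of all items and value $0$ for every smaller set. There is an equilibrium in which each of them bids seriously on one random item and bids a token amount on the rest. Unless they happen to pick the same item, they almost always split the goods and create no value. The expected welfare is arbitrarily close to $1/m$.

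\medskip
Our main result is that this example is the worst one.

\medskip
\noindent{\bf Theorem -- A ``Sharp Approximate First Welfare Theorem'':} Let $m,n\ge2$. The PoA of mixed Nash equilibria is at least $m$ under every tie-breaking rule. Under every item-wise rule it is
\begin{enumerate}
\item exactly $m$, if $n=2$;
\item at most $m+O(\sqrt m)$, for all $n$;
\item exactly $m$, for all $n$, if $m\ge m_0$, where $m_0$ is an absolute constant.
\end{enumerate}

The best previous upper bound that we know is $2m$. It is the case $k=m$ of the bound $2k$ of Feige et al.\ \cite{FFIILS15} for MPH-$k$ valuations. Their $\Omega(k)$ example uses about $k^2$ items, so it does not improve on $\Omega(\sqrt m)$.

Our example is built from the distribution of the OR bidder in the AND-OR game of \cite{HKMN11}. The closest construction is that of Szentes \cite{Sz07}, who found symmetric equilibria supported on two curves for two bidders and two items (see \cite{SR03} for three items). For $m=2$ our equilibrium has this form, and we claim no novelty for that case.

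\subsection{Correlation and Partial Information}
For XOS and for subadditive valuations, mixed and correlated equilibria have the same PoA \cite{CKST16}. With complementarities they do not.

\medskip
\noindent{\bf Theorem -- Correlated Play:} The PoA of correlated equilibria, and of coarse correlated equilibria, is exactly
\[
\Bigl(1-(m-1)\ln\tfrac{m}{m-1}\Bigr)^{-1}=2m-\tfrac23+o(1).
\]

The upper bound here is the smoothness calculation of \cite{ST13,FFIILS15}, and what we add is the matching example. It shows that our main theorem has to use the independence of the bids.

\medskip
\noindent{\bf Theorem -- Partial Information:} With independent priors and item-wise tie breaking, the Bayesian PoA lies between $m$ and $m+O(\sqrt m)$. With arbitrary priors it is $\Theta(m\sqrt n)$.

\medskip
The earlier upper bounds were $2m$ \cite{FFIILS15} and $O(mn)$ \cite{HKMN11}, respectively. That correlated priors can cause a loss polynomial in $n$ in item auctions was shown in \cite{BR11,FFGL13}.

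\subsection{Open Problems and Future Work}
We conjecture that one may take $m_0=2$. We have not proved this, and we have not computed the $m_0$ that our argument gives. For $n\ge3$ and small $m$, and for tie-breaking rules that are not item-wise, we know only that the PoA lies between $m$ and $2m$. Our example also has efficient equilibria, so the price of stability remains open.

\section{Model}

There is a set $M$ of $m\ge2$ items and there are $n\ge 2$ bidders. Bidder $i$ has a monotone valuation $v_i$ with $v_i(\emptyset)=0$, and we write $V_i=v_i(M)$. He bids $b_{ij}\ge0$ on item $j$. The item goes to a highest bidder at the price $p_j=\max_i b_{ij}$, and utility is value minus payment. An \emph{AND bidder} with value $v$ has value $v$ for $M$ and $0$ for every other set. A tie-breaking rule is \emph{item-wise} if the winner of $j$ is determined by the bids on $j$ and by a random seed that is independent of all bids and valuations.

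In the Bayesian setting the valuations are drawn from a known prior and each bidder sees only his own. We call the pair $(v_i,b_i)$ the \emph{play} of bidder $i$. In a mixed Nash equilibrium, and in a Bayesian equilibrium with independent priors, the plays are independent and almost every play is a best response.

Given an equilibrium, let $W$ be its expected welfare, $u_i$ the expected utility of bidder $i$, $U=\sum_iu_i$, $R_j=\E p_j$ and $R=\sum_jR_j$. Then $W=U+R$. Utilities are nonnegative, since a bidder may bid zero. Let $\OPT<\infty$ be the (expected) optimal welfare. The PoA is the supremum of $\OPT/W$. To bid \emph{just above} $z$ means to bid $z+\epsilon$ and let $\epsilon\downarrow0$. Integrals without limits are over $y\in[0,\infty)$.

\section{Inefficiency of Mixed Equilibria: The AND-AND Game}

Take two AND bidders, each with value $1$. Let
\[
G_0(x)=\frac{(m-1)x}{1-x}\quad(0\le x\le 1/m),\qquad G_0(x)=1\quad(x>1/m).
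\]
Fix $0<\epsilon<1$ and define
\[
G(0)=0,\qquad G(x)=\prod_{k\ge0}G_0(x/\epsilon^k)\quad(x>0).
\]
Near any $x>0$ only finitely many factors differ from $1$, and $G\le G_0$. So $G$ is a continuous distribution function on $[0,1/m]$, and $G(x)=G_0(x)G(x/\epsilon)$.

Each bidder draws $x$ from $G$ and, independently, a uniformly random item. He bids $x$ on this item and $\epsilon x$ on every other item.

\begin{theorem}\label{thm:example}
Under every tie-breaking rule these strategies form a mixed Nash equilibrium, and its welfare is at most $1/m+2\epsilon$.
\end{theorem}

\begin{proof}
The opponent's bid on any given item has the continuous distribution function
\[
F(z)=\tfrac1mG(z)+\tfrac{m-1}mG(z/\epsilon),
\]
so ties have probability zero. For $z\le1/m$,
\[
mzF(z)=zG(z)+(1-z)G_0(z)G(z/\epsilon)=G(z),
\]
and for $z>1/m$ we have $mzF(z)=mz>G(z)$. The expected payment of a bid vector $(z_1,\dots,z_m)$ is therefore
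\[
\sum_jz_jF(z_j)\ge\frac1m\sum_jG(z_j),
\]
with equality if all $z_j\le1/m$. Conditioning on the item that the opponent picks, the expected value of this bid is
\[
\frac1m\sum_jG\Bigl(\min\bigl\{z_j,\ \min_{l\ne j}z_l/\epsilon\bigr\}\Bigr)\le\frac1m\sum_jG(z_j),
\]
with equality if $\epsilon z_j\le z_l$ for all $j,l$. Thus no bid has positive utility. The prescribed bids meet both conditions for equality and have utility zero, so we have an equilibrium.

Since $\E G(x)=1/2$, the welfare is
\[
\frac2m\,\E\bigl[G(x)+(m-1)G(\epsilon x)\bigr]\le\frac1m+2G_0(\epsilon/m)\le\frac1m+2\epsilon.\qedhere
\]
\end{proof}

Here $\OPT=1$, and we may add bidders of value zero who bid zero.

\begin{corollary}\label{cor:lower}
For all $m,n\ge2$ and every tie-breaking rule, the PoA of mixed Nash equilibria is at least $m$.
\end{corollary}

\section{Approximate Welfare Analysis}

Throughout this section the plays are independent and tie breaking is item-wise. We treat two bidders first, then prove an asymptotic bound for many bidders, and finally remove its error term. All three arguments use the fact that a bidder does not want to lower one of his bids.

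\begin{lemma}\label{lem:lower}
Let $b$ be a best response of a bidder with valuation $v$, and fix an item $j$. Let $P$ be the highest competing bid on $j$ and $A$ the event that he wins $j$. Let $S$ be the set of other items that he wins, and $\Delta=v(S\cup\{j\})-v(S)$. Then for $0\le y<b_j$,
\[
(b_j-y)\Pr[P\le y]\le\E\bigl[(\Delta-b_j)\,\one(A,\ P>y)\bigr].
\]
\end{lemma}

\begin{proof}
Changing $b_j$ does not affect $S$. Comparing $b_j$ with a bid just above $y$ gives $\E[(\Delta-b_j)\one(A)]\ge\E[(\Delta-y)\one(P\le y)]$. Since $P\le y$ implies $A$, this is the stated inequality.
\end{proof}

\subsection{Two Bidders}

\begin{theorem}\label{thm:two}
For $n=2$, every mixed Nash equilibrium has $W\ge\OPT/m$.
\end{theorem}

\begin{proof}
Put $V=\OPT>0$ and fix an item $j$. Consider a best response that bids $x$ on $j$, and let $F$ be the distribution function of the opponent's bid on $j$. Since $\Delta\le V$, Lemma~\ref{lem:lower} gives
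\begin{equation}\label{eq:two}
(x-y)F(y)\le(V-x)\Pr[A,\ P>y]\qquad(0\le y<x).
\end{equation}
If $x>V$, then $F(y)=0$ for all $y<x$. This gives $R\ge x>V\ge W$, which is impossible, so $x\le V$.

The two bidders' bids on $j$ have the same essential supremum $t_j$ (as observed in \cite{HKMN12}), because otherwise \eqref{eq:two} fails when $y$ is the smaller supremum. Now bound the probability in \eqref{eq:two} by $1-F(y)$ and let $x$ tend to $t_j$. For both bidders and all $y<t_j$ we get $F(y)\le(V-t_j)/(V-y)$. By independence,
\[
R_j\ge\int_0^{t_j}\Bigl(1-\Bigl(\frac{V-t_j}{V-y}\Bigr)^2\Bigr)dy=\frac{t_j^2}{V}.
\]
Each bidder can buy his optimal bundle by bidding just above $t_j$ on its items, so $\sum_jt_j\ge V-U\ge0$. By Cauchy--Schwarz,
\[
W\ge U+\frac{(V-U)^2}{mV}\ge\frac Vm+\Bigl(1-\frac2m\Bigr)U\ge\frac Vm.\qedhere
\]
\end{proof}

\subsection{Many Bidders}\label{sec:many}

With many bidders, a crowd of occasional competitors might hold up everybody's bids at once, which would save half of the revenue. We show that this does not happen, because a competitor who seldom bids cannot matter much to a bidder who expects little value. In this subsection we allow independent priors.

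Assume $m\ge4$, scale so that $W\le1$, and put $\eta=1/\sqrt m$ and $T=4\sqrt m$.

\paragraph{Excess bids.} Let $\phi_j$ be the least $y\ge0$ with $\Pr[p_j\le y]\ge1-\eta$, and let $Y=\sum_j\phi_j$. The \emph{excess bid} of bidder $k$ on item $j$ is $e_{kj}=(b_{kj}-\phi_j)^+$. Let $F_{kj}$ be its distribution function and $F_j=\prod_kF_{kj}$. Then $F_j\ge1-\eta$ on $[0,\infty)$, and
\begin{equation}\label{eq:rev}
R\ge\eta Y+\sum_j\int(1-F_j).
\end{equation}
In particular $Y\le\sqrt m$.

\paragraph{Light and heavy plays.} A play is \emph{heavy} if, conditional on it, the bidder's expected value for the set he wins exceeds $T$. Otherwise it is \emph{light}. By Markov's inequality, $h:=\sum_k\Pr[k\text{ heavy}]\le1/T$. Define
\[
L_k=\E\Bigl[\one(k\text{ light})\sum_je_{kj}\Bigr],\qquad H_k=\E\Bigl[\one(k\text{ heavy})\sum_je_{kj}\Bigr],
\]
and let $B_k=L_k+H_k$ and $B=\sum_kB_k$. Since $1-F_j\ge F_j\sum_k(1-F_{kj})$, inequality \eqref{eq:rev} gives $B\le1/(1-\eta)$.

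A bidder loses item $j$ only to a competing bid of at least $b_j$, so $b_j\Pr[\text{he loses }j]\le R_j$. Hence $\sum_jb_j$ exceeds his expected payment by at most $R\le1$. A light best response $b$ with utility $u$ therefore satisfies
\begin{equation}\label{eq:light}
u+\sum_jb_j\le T+1.
\end{equation}
Let $x_{kj}$ be the essential supremum of $e_{kj}\one(k\text{ light})$. Put $X_k=\sum_jx_{kj}$ and $t_j=\max_kx_{kj}\le T+1$.

\begin{lemma}\label{lem:cover}
$\sum_jt_j\ge(1-h)\OPT-U-Y$.
\end{lemma}

\begin{proof}
As in \cite{BR11,HKMN11}, let each bidder sample fresh valuations for the others and compute his bundle in the resulting optimal allocation. He bids just above $\phi_j+t_j$ on its items and zero elsewhere. He wins the bundle whenever all the other actual plays are light. This event has probability at least $1-h$ and is independent of his valuation and his sample. Summing over the bidders gives $U\ge(1-h)\OPT-\sum_j(\phi_j+t_j)$.
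\end{proof}

The next lemma bounds how much competitor $k$ can matter, in terms of
\[
a_k=\min\Bigl\{\frac{X_k+6\sqrt m}{1-h},\ \frac{mL_k+6\sqrt m}{1/2-h}\Bigr\}\le2mL_k+O(\sqrt m).
\]

\begin{lemma}\label{lem:pivot}
Consider a light best response of bidder $\ell$ whose excess bid on $j$ is $x$. Let $0\le y<x$ and $k\ne\ell$. In the notation of Lemma~\ref{lem:lower},
\[
\E[\Delta\,\one(A,\ e_{kj}>y)]\le a_k\Pr[y<e_{kj}\le x].
\]
\end{lemma}

\begin{proof}
Let the play be $(v,b)$. Let $S_k$ be the set of items on which $b$ is at least the bid of every competitor other than $k$. This set is independent of the play of $k$, and it contains every item that $\ell$ wins. On the event $A$ we have $\Delta\le v(S_k)$ and $e_{kj}\le x$. So it suffices to prove $\E v(S_k)\le a_k$.

For a vector $z\ge0$, let $\ell$ bid just above $b_l+\phi_l+z_l$ on every item $l$. He wins all of $S_k$ if $e_{kl}\le z_l$ for all $l$. By the equilibrium condition and \eqref{eq:light},
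\[
\E v(S_k)\cdot\Pr[e_{kl}\le z_l\text{ for all }l]\le T+1+Y+\sum_lz_l\le6\sqrt m+\sum_lz_l.
\]
Taking $z_l=x_{kl}$ makes the probability at least $1-h$, which gives the first bound. For the second, we bid a copy of the competitor's bid, an idea from \cite{FFGL13}. Let all the $z_l$ equal one independent copy of $\one(k\text{ light})\max_le_{kl}$, and average over this copy. The probability is then at least $1/2-h$, and $\E\sum_lz_l\le mL_k$.
\end{proof}

Applying Lemma~\ref{lem:lower} at the level $\phi_j+y$, we obtain for such a best response
\begin{equation}\label{eq:basic}
(1-\eta)(x-y)\le\sum_{k\ne\ell}a_k\Pr[y<e_{kj}\le x].
\end{equation}
In Lemma~\ref{lem:pivot} and in \eqref{eq:basic}, any $a_k$ may be replaced by the trivial bound $V_\ell$. If all of them are replaced, the play need not be light. Passing to the supremum, \eqref{eq:basic} also holds for $x=x_{\ell j}$.

\begin{lemma}\label{lem:squares}
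For every bidder $i$,
\begin{align}
\frac{1-\eta}2\sum_jx_{ij}^2&\le\sum_{k\ne i}a_kB_k,\label{eq:xsq}\\
\frac{1-\eta}2\sum_jt_j^2&\le\sum_{k\ne i}a_kB_k+a_iH_i.\label{eq:tsq}
\end{align}
\end{lemma}

\begin{proof}
For \eqref{eq:xsq}, integrate \eqref{eq:basic} with $\ell=i$ over $y\in[0,x_{ij})$ and sum over $j$.

For \eqref{eq:tsq}, fix $y<t_j$. If $y<x_{ij}$, apply \eqref{eq:basic} to bidder $i$ between $y$ and $x_{ij}$. If $x_{ij}<t_j$, apply it between $\max\{y,x_{ij}\}$ and $t_j$ to a bidder $\ell$ with $x_{\ell j}=t_j$. Only heavy plays of $i$ reach this second interval. Adding, we get
\[
(1-\eta)(t_j-y)\le\sum_{k\ne i}a_k\Pr[e_{kj}>y]+a_i\Pr[i\text{ heavy},\ e_{ij}>y].
\]
Now integrate over $y\in[0,t_j)$ and sum over $j$.
\end{proof}

\begin{theorem}\label{thm:asym}
Every mixed Nash equilibrium, and every Bayesian equilibrium with independent priors, satisfies $\OPT\le(m+O(\sqrt m))W$. The implied constant is absolute.
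\end{theorem}

\begin{proof}
Number the bidders so that $L_1\ge L_2\ge\cdots$, and use \eqref{eq:tsq} with $i=1$. The right side is at most
\[
\bigl(2mL_1+O(\sqrt m)\bigr)(B-L_1)\le mB^2/2+O(\sqrt m)\le m/2+O(\sqrt m).
\]
So $\sum_jt_j^2\le m+O(\sqrt m)$, and by Cauchy--Schwarz $\sum_jt_j\le m+O(\sqrt m)$. Lemma~\ref{lem:cover} now gives $\OPT\le m+O(\sqrt m)$ whenever $W\le 1$, and the theorem follows by scaling. (For $m<4$ use the bound $2m$ of \cite{FFIILS15}.)
\end{proof}

\subsection{Removing the Error Term}

\begin{theorem}\label{thm:exact}
There is an absolute constant $m_0$ such that for $m\ge m_0$ and any number of bidders, every mixed Nash equilibrium has $W\ge\OPT/m$.
\end{theorem}

Suppose not. Then for infinitely many $m$ there is a complete information game with $\OPT=m$ and an equilibrium with $W<1$. We keep the notation of Section~\ref{sec:many}, with $L_1\ge L_2\ge\cdots$. Asymptotic statements refer to this sequence of games and are uniform in the items, the bidders and the variable $y$. Throughout, $\{i,q\}=\{1,2\}$. Put
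\[
r=\sum_{k\ge3}B_k,\qquad H=H_1+H_2,\qquad\delta_i=1-V_i/m\ge0,\qquad\delta=(\delta_1+\delta_2)/2.
\]
All of these would vanish in the AND-AND game. We first show that they are small. We then prove bounds on the revenue whose errors are smaller still, and combine these bounds into a contradiction.

\begin{claim}\label{cl:structure}
The quantities $r,H,\delta$ are $o(1)$. Moreover $a_k=o(m)$ for $k\ge3$, and $\sum_jx_{ij}^2\ge m-o(m)$ for $i=1,2$.
\end{claim}

\begin{proof}
Lemma~\ref{lem:cover} gives $\sum_jt_j^2\ge m-o(m)$. So \eqref{eq:tsq} for bidder $1$ yields
\[
\tfrac14-o(1)\le\sum_{k\ge2}L_kB_k+L_1H_1=L_1(B-L_1)-\sum_{k\ge2}(L_1-L_k)B_k.
\]
Since $B\le1+o(1)$, it follows that $L_1\to1/2$ and $\sum_{k\ge2}(L_1-L_k)B_k\to0$. For $k\ge3$ we have $2L_k\le L_2+L_k\le B-L_1$, so $L_k\le1/4+o(1)$. Hence $r\to0$, and $a_k\le2mr+O(\sqrt m)=o(m)$ for $k\ge3$.

Suppose that $B_2\to0$ along a subsequence. Then \eqref{eq:xsq} gives $\sum_jx_{1j}^2=o(m)$, so $X_1=o(m)$ and $a_1=o(m)$. The right side of \eqref{eq:tsq} for bidder $1$ is then $o(m)$, a contradiction. Thus $B_2$ stays away from zero, which forces $L_2\to1/2$. Therefore $H\to0$ and $B_1,B_2\to1/2$.

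Now \eqref{eq:tsq} for bidder $q$ gives $a_i\ge m-o(m)$. Hence $X_i\ge m-o(m)$, and so $\sum_jx_{ij}^2\ge m-o(m)$. Finally, \eqref{eq:xsq} holds with $V_i$ in place of every $a_k$. This gives $m/2-o(m)\le V_i(B-B_i)$, that is, $\delta_i\to0$.
\end{proof}

We measure errors against
\[
D=\sigma+\delta+H+r,\qquad\text{where }\ \sigma=1-W+U+\eta Y>0.
\]
Under complete information every best response of bidder $k$ has utility $u_k\le1$. A heavy one therefore has expected payment at least $T-1$, and its excess bids add up to at least $T-1-Y\ge T/2$. Thus $h\le2(H+r)/T$. Since also $U+Y\le\sigma/\eta$, we have
\begin{equation}\label{eq:small}
h+(U+Y)/m=o(D).
\end{equation}

Define
\[
g_{ij}(y)=\Pr[i\text{ heavy},\ e_{ij}>y],\qquad\nu_j(y)=\sum_{k\ge3}\Pr[e_{kj}>y],
\]
so that $\sum_j\int g_{ij}=H_i$ and $\sum_j\int\nu_j=r$. Let $\Lambda_{ij}=F_{ij}+g_{ij}$, which is the distribution function of $e_{ij}\one(i\text{ light})$, and let
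\[
Q_i=\frac12\sum_j\int(1-\Lambda_{ij}^2).
\]
For $0\le t<m$, put $f_t(y)=(m-t)/(m-y)$ when $y<t$, and $f_t(y)=1$ otherwise. Then $\int(1-f_t^2)=t^2/m$.

\begin{claim}\label{cl:budget}
$Q_1+Q_2\le1-\sigma-H-r+o(D)$.
\end{claim}

\begin{proof}
We have
\[
\frac{\Lambda_{1j}\Lambda_{2j}}{F_j}=\Bigl(1+\frac{g_{1j}}{F_{1j}}\Bigr)\Bigl(1+\frac{g_{2j}}{F_{2j}}\Bigr)\prod_{k\ge3}\frac1{F_{kj}}\ge1+g_{1j}+g_{2j}+\nu_j.
\]
Using $F_j\ge1-\eta$ and $2\Lambda_{1j}\Lambda_{2j}\le\Lambda_{1j}^2+\Lambda_{2j}^2$, we get
\[
1-F_j\ge\tfrac12(1-\Lambda_{1j}^2)+\tfrac12(1-\Lambda_{2j}^2)+(1-\eta)(g_{1j}+g_{2j}+\nu_j).
\]
By \eqref{eq:rev}, $W\ge U+\eta Y+Q_1+Q_2+(1-\eta)(H+r)$, which is the claim.
\end{proof}

The next claim says that bidder $q$ must bid enough to keep the others from lowering their bids.

\begin{claim}\label{cl:compete}
$Q_q\ge\frac12+\frac12\delta_i-\min\{H,\ H_q+r\}-o(D)$.
\end{claim}

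\begin{proof}
Fix $j$, and write $F=F_{qj}$ and $\Phi(y)=(m-y)F(y)$. Consider a best response of any bidder $\ell$ with excess bid $x$ on $j$, and let $0\le y<x$. The left side of Lemma~\ref{lem:lower} at the level $\phi_j+y$ is positive, so $x<V_\ell\le m$. Let
\[
N=\sum_{k\notin\{\ell,q\}}\alpha_k\Pr[y<e_{kj}\le x],
\]
where $\alpha_k=a_k=o(m)$ if the play is light and $k\ge3$, and $\alpha_k=m$ otherwise. We show that
\begin{align}
\Phi(y)&\le\Phi(x)+(1+o(1))N,\label{eq:step}\\
\Phi(y)&\le\Phi(x)-(1-\eta)\delta_i(x-y)+(1+o(1))N\qquad\text{if }\ell=i.\label{eq:stepi}
\end{align}

If $\ell=q$, then \eqref{eq:step} follows from $\Phi(y)-\Phi(x)\le x-y$ and \eqref{eq:basic}. If $\ell\ne q$, let $\rho\ge1-\eta$ be the probability that $e_{kj}\le y$ for all $k\notin\{\ell,q\}$. Split the expectation in Lemma~\ref{lem:lower} according to whether this event occurs, and use Lemma~\ref{lem:pivot} when it does not. This gives
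\[
(x-y)F(y)\rho\le(V_\ell-x)\bigl(F(x)-F(y)\bigr)\rho+N,
\]
and hence
\[
\Phi(y)\le\Phi(x)-(m-V_\ell)\bigl(F(x)-F(y)\bigr)+N/(1-\eta).
\]
This proves \eqref{eq:step}. For $\ell=i$ we obtain \eqref{eq:stepi} by substituting $m(F(x)-F(y))\ge(1-\eta)(x-y)-N$, which follows from \eqref{eq:basic}. Since $F$ and $N$ are monotone in $x$, both inequalities persist when $x$ is a supremum of such excess bids.

Now let $y<t_j$. We chain these inequalities in two ways. In the first, $s=x_{ij}$. In the second, $s\ge x_{ij}$ is the essential supremum of $e_{ij}$ over all plays, and we use $\alpha_k=m$ for all $k$. If $y<s$, apply \eqref{eq:stepi} from $y$ to $s$. If $s<t_j$, apply \eqref{eq:step} from $\max\{y,s\}$ to $t_j$, for a bidder $\ell\ne i$ with $x_{\ell j}=t_j$. The chain ends at a point that is at least $t_j$, where $\Phi\le m-t_j$.

In the first way all the plays used are light, and the terms $N$ add up to at most $m\,g_{ij}(y)+o(m)\nu_j(y)$. In the second way bidder $i$ never exceeds $s$, and they add up to at most $m\,\nu_j(y)$. Divide by $m-y\in[m-T-1,m]$ and add $g_{qj}(y)$ to get
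\begin{equation}\label{eq:pointwise}
\Lambda_{qj}(y)\le f_{t_j}(y)-(1-\eta)\delta_i\frac{(x_{ij}-y)^+}m+(1+o(1))\,\omega_j(y).
\end{equation}
Here $\omega_j=g_{1j}+g_{2j}+o(1)\nu_j$ in the first way and $\omega_j=g_{qj}+\nu_j$ in the second. For $y\ge t_j$ inequality \eqref{eq:pointwise} is trivial.

Let $\Gamma=\frac1{2m}\sum_j(t_j-1)^2$. By Lemma~\ref{lem:cover} and \eqref{eq:small},
\[
\frac1{2m}\sum_jt_j^2=\frac12+\Gamma+\frac{\sum_jt_j-m}m\ge\frac12+\Gamma-o(D).
\]
Consequently
\begin{equation}\label{eq:Q}
Q_q\ge\frac12+\Gamma-o(D)+\sum_j\int\frac{f_{t_j}+\Lambda_{qj}}2\,\bigl(f_{t_j}-\Lambda_{qj}\bigr).
\end{equation}
Both $f_{t_j}$ and $\Lambda_{qj}$ take values in $[1-o(1),1]$. By \eqref{eq:pointwise}, the last sum is at least
\[
(1-o(1))\frac{\delta_i}{2m}\sum_jx_{ij}^2-(1+o(1))\sum_j\int\omega_j.
\]
The claim follows from Claim~\ref{cl:structure} and the two choices of $\omega_j$.
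\end{proof}

\begin{claim}\label{cl:close}
$\sum_j\int(\Lambda_{qj}-f_1)^2=o(D)$.
\end{claim}

\begin{proof}
Claim~\ref{cl:compete} gives $Q_i\ge1/2-O(D)$, so $Q_q\le1/2+O(D)$ by Claim~\ref{cl:budget}. By \eqref{eq:pointwise} we have $\sum_j\int(\Lambda_{qj}-f_{t_j})^+=O(D)$. Substituting both facts in \eqref{eq:Q} gives
\[
\Gamma+\sum_j\int|\Lambda_{qj}-f_{t_j}|=O(D).
\]
Since $|\Lambda_{qj}-f_{t_j}|=o(1)$, it follows that $\sum_j\int(\Lambda_{qj}-f_{t_j})^2=o(D)$. Also $|f_{t_j}-f_1|\le|t_j-1|/(m-T-1)$, and this difference vanishes for $y\ge T+1$. Hence $\sum_j\int(f_{t_j}-f_1)^2=O(T\Gamma/m)=o(D)$, and the claim follows.
\end{proof}

The last claim says that bidder $q$ must also bid enough to keep bidder $i$ from buying everything.

\begin{claim}\label{cl:block}
$Q_q\ge\frac12-\frac12\delta_i-\frac12r-o(D)$.
\end{claim}

\begin{proof}
Let $\pi(y)=\Pr[e_{qj}\le y\text{ for all }j]$ and $\nu=\sum_j\nu_j$. Suppose that $i$ bids just above $\phi_j+y$ on every item $j$. By independence he wins all the items with probability at least $\pi(y)(1-\nu(y))$. He wins item $j$ with probability at most $F_{qj}(y)\le\Lambda_{qj}(y)$. Therefore
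\begin{equation}\label{eq:block}
m\,\pi(y)\bigl(1-\delta_i-\nu(y)\bigr)\le U+Y+y\sum_j\Lambda_{qj}(y).
\end{equation}

The function $\nu$ is nonincreasing and has integral $r$. So $\nu(y)\le r/y$, and $\int_0^1y\,\nu(y)\,dy\le r/2$ by Chebyshev's integral inequality. At the point $y+\sqrt r+1/m$ we have $\nu\le\sqrt r$. Using \eqref{eq:block} at that point, together with the monotonicity of $\pi$, shows that $\pi(y)\le y+o(1)$ on $[0,1]$.

A union bound gives $\pi(y)\ge1-h-\sum_j(1-\Lambda_{qj}(y))$. Combining this with \eqref{eq:block}, we obtain for $y\in[0,1]$
\[
\sum_j\bigl(\Lambda_{qj}(y)-f_1(y)\bigr)\le\frac m{m-y}\Bigl(\pi(y)\bigl(\delta_i+\nu(y)\bigr)+h+\frac{U+Y}m\Bigr).
\]
For $y>1$ the left side is at most zero. Multiply by $f_1\le1$, integrate, and use \eqref{eq:small} to get
\[
\sum_j\int f_1(\Lambda_{qj}-f_1)\le\frac{\delta_i}2+\frac r2+o(D).
\]
The claim now follows from Claim~\ref{cl:close} and the identity
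\[
Q_q=\frac12-\sum_j\int f_1(\Lambda_{qj}-f_1)-\frac12\sum_j\int(\Lambda_{qj}-f_1)^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Sum each of the two bounds of Claim~\ref{cl:compete}, and the bound of Claim~\ref{cl:block}, over $q=1,2$. Comparing with Claim~\ref{cl:budget} gives
\[
\sigma+\delta+r-H\le o(D),\qquad\sigma+\delta-r\le o(D),\qquad\sigma-\delta+H\le o(D).
\]
Add these inequalities with weights $3$, $2$ and $4$. The result is $9\sigma+\delta+r+H\le o(D)$. The left side is at least $D$, and $D>0$, so for large $m$ this is a contradiction.
\end{proof}

Corollary~\ref{cor:lower} and Theorems~\ref{thm:two}, \ref{thm:asym} and~\ref{thm:exact} together prove the main theorem.

\section{Correlated Equilibria}

The mean of the distribution $G_0$ is
\[
\kappa_m=1-(m-1)\ln\frac m{m-1}=\frac1{2m}+\frac1{6m^2}+\cdots.
\]
The examples in this section and the next deter an AND bidder in the same way as the OR bidder of \cite{HKMN11} does.

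\begin{lemma}\label{lem:deter}
Consider an AND bidder with value $v\le1$, and fix $\epsilon\ge0$. Suppose that the highest competing bid is a random $c>\epsilon$ on an independent, uniformly random item $J$, and is at most $\epsilon$ on every other item. If $v\Pr[c\le z]\le G_0(z)$ for all $z$, then no bid gives him positive expected utility, under any tie-breaking rule.
\end{lemma}

\begin{proof}
Fix a bid $(z_1,\dots,z_m)$ and let $w_j=\Pr[\text{he wins }j\mid J=j]\le\Pr[c\le z_j]$. His expected value is at most $\frac vm\sum_jw_j$. If $z_j\le\epsilon$ then $w_j=0$. If $z_j>\epsilon$ then he wins $j$ whenever $J\ne j$. So his utility is at most
\[
\frac1m\sum_{j:\,z_j>\epsilon}\bigl((v-z_j)w_j-(m-1)z_j\bigr).
\]
Terms with $z_j\ge v$ are nonpositive. So are the others, since for them $(v-z_j)w_j\le(1-z_j)vw_j\le(1-z_j)G_0(z_j)\le(m-1)z_j$.
\end{proof}

\begin{theorem}\label{thm:ce}
Under every tie-breaking rule, every coarse correlated equilibrium has $W\ge\kappa_m\OPT$. When ties are broken by a fixed priority order, there are games and correlated equilibria with $W/\OPT$ arbitrarily close to $\kappa_m$.
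\end{theorem}

\begin{proof}
For the first part we use the deviation of \cite{ST13}. Let $\mu=1/\ln\frac m{m-1}>1$. A bidder whose optimal bundle $O$ has value $v>0$ draws $t\in[0,v/m]$ with density $\mu/(v-t)$. He bids $t$ on the items of $O$ and zero elsewhere. Note that $\E t=v-\mu v/m$.

Let $p^*=\max_{j\in O}p_j$. Almost surely he either wins all of $O$ or pays for at most $m-1$ items, and he wins all of $O$ if $t>p^*$. So his utility is at least $(v-t)\one(t>p^*)-(m-1)t$. Averaged over $t$, this is at least
\[
\mu(v/m-p^*)-(m-1)(v-\mu v/m)=\mu(\kappa_mv-p^*).
\]
Summing over the bidders gives $U\ge\mu(\kappa_m\OPT-R)$. Hence $W\ge U/\mu+R\ge\kappa_m\OPT$.

For the second part, take $K$ large, put $c_l=l/(Km)$ for $0\le l\le K$, and take $0<\epsilon<c_1$ small. There is one AND bidder with value $1$. For each $l\ge1$ there is also a pair of AND bidders with value $c_l+(m-1)\epsilon$. The mediator draws $l$ with probability $\pi_l=G_0(c_l)-G_0(c_{l-1})$ and draws a uniformly random item $J$. Both members of pair $l$ are told to bid $c_l$ on $J$ and $\epsilon$ on the other items. Everyone else is told to bid zero.

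The member with the higher priority wins everything and pays exactly his value. Neither member can gain, because each faces the other's bid. For the bidder of value $1$, the drawn level has distribution function at most $G_0$. For a member of pair $l$ who is told to bid zero, its conditional distribution function is at most $G_0/(1-\pi_l)$, and his value is below $1-\pi_l$ when $K$ is large and $\epsilon$ is small. By Lemma~\ref{lem:deter} none of these bidders can gain either. So we have a correlated equilibrium with $\OPT=1$ and $W\le\kappa_m+1/(Km)+(m-1)\epsilon$.
\end{proof}

\section{Bayesian Price of Anarchy}

Independent priors are covered by Corollary~\ref{cor:lower} and Theorem~\ref{thm:asym}. We now allow the valuations to be correlated.

\begin{theorem}
For $m\ge2$, $n\ge3$ and every tie-breaking rule, the Bayesian PoA over all priors lies between $\frac12(m-1)\sqrt{n-2}$ and $4m\sqrt n$.
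\end{theorem}

\begin{proof}
For the upper bound, fix $\theta>0$ and let bidder $i$ deviate to the bid $\theta V_i/m$ on every item. This deviation depends only on his own valuation. Let $O_i$ be any bundle, possibly depending on all the valuations. He wins all of $O_i$ unless $p_j\ge\theta V_i/m$ for some $j\in O_i$, and in that case $v_i(O_i)\le V_i\le\frac m\theta\sum_{j\in O_i}p_j$. Thus
\[
u_i\ge\E\Bigl[v_i(O_i)-\frac m\theta\sum_{j\in O_i}p_j-\theta V_i\Bigr].
\]
We use this inequality twice. With $O_i=M$ and $\theta=1/2$ it gives $\sum_i\E V_i\le2U+4mnR$, which is essentially the bound of \cite{HKMN11}. With the optimal bundles and $\theta=1/(2\sqrt n)$ it then gives
\[
\OPT\le U+2m\sqrt n\,R+\frac{2U+4mnR}{2\sqrt n}\le4m\sqrt n\,W.
\]

For the lower bound, put $N=n-2$ and define $c_0\le 1/m$ by $G_0(c_0)=1/\sqrt N$. Then $c_0\le1/((m-1)\sqrt N)$. Draw $c$ with density $NG_0'(c)/Z$ on $(0,c_0]$ and $G_0'(c)/Z$ on $(c_0,1/m]$, where $Z\ge\sqrt N$ is the normalizing constant. Independently draw a uniformly random item $J$.

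If $c\le c_0$, a uniformly random one of the first $N$ bidders is \emph{active}. Otherwise all $N$ of them are active. An active bidder is an AND bidder with value $1$, and an inactive one has value zero. All $N$ bid zero. The last two bidders have value $c$ for every set containing $J$ and value zero for other sets. They bid $c$ on $J$ and zero elsewhere.

Neither of the last two bidders can obtain $J$ for less than his value. Conditional on any given bidder being active, $c$ has distribution $G_0$, so by Lemma~\ref{lem:deter} he cannot gain. We therefore have a Bayesian equilibrium. Some bidder is always active, so $\OPT\ge1$, while
\[
W=\E c\le\frac{\sqrt N\,c_0+1/m}{Z}\le\frac2{(m-1)\sqrt N}.\qedhere
\]
\end{proof}

\begin{thebibliography}{10}

\bibitem{BR11}
K.~Bhawalkar and T.~Roughgarden.
Welfare guarantees for combinatorial auctions with item bidding.
In \emph{SODA}, 2011.

\bibitem{CKST16}
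G.~Christodoulou, A.~Kov\'acs, A.~Sgouritsa, and B.~Tang.
Tight bounds for the price of anarchy of simultaneous first price auctions.
\emph{ACM Transactions on Economics and Computation}, 4(2):9:1--9:33, 2016. arXiv:1312.2371.

\bibitem{FFIILS15}
U.~Feige, M.~Feldman, N.~Immorlica, R.~Izsak, B.~Lucier, and V.~Syrgkanis.
A unifying hierarchy of valuations with complements and substitutes.
In \emph{AAAI}, 2015. arXiv:1408.1211.

\bibitem{FFGL13}
M.~Feldman, H.~Fu, N.~Gravin, and B.~Lucier.
Simultaneous auctions are (almost) efficient.
In \emph{STOC}, 2013. arXiv:1209.4703.

\bibitem{HKMN11}
A.~Hassidim, H.~Kaplan, Y.~Mansour, and N.~Nisan.
Non-price equilibria in markets of discrete goods.
arXiv:1103.3950, 2011.

\bibitem{HKMN12}
A.~Hassidim, H.~Kaplan, Y.~Mansour, and N.~Nisan.
The AND-OR game: Equilibrium characterization.
arXiv:1210.1757, 2012.

\bibitem{ST13}
V.~Syrgkanis and \'E.~Tardos.
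Composable and efficient mechanisms.
In \emph{STOC}, 2013.

\bibitem{Sz07}
B.~Szentes.
Two-object two-bidder simultaneous auctions.
\emph{International Game Theory Review}, 9(3):483--493, 2007.

\bibitem{SR03}
B.~Szentes and R.~W. Rosenthal.
Three-object two-bidder simultaneous auctions: Chopsticks and tetrahedra.
\emph{Games and Economic Behavior}, 44(1):114--133, 2003.

\end{thebibliography}

\end{document}
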